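\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{alg}{Algorithm}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{ope}{Operation}[section]
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{The Computational Complexity of Classical Link Recognition\\ and of the Supporting Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The supporting genus of a virtual link is the least genus of a surface on which the link can be drawn, and it vanishes exactly for classical links.
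We prove that deciding whether it is at most a given integer is in both NP and co-NP, and we compute it in time $2^{\cO(c)}$ from a diagram with $c$ real crossings.
We also reduce unknot recognition to classical knot recognition.
\end{abstract}

\section{Introduction}

A \emph{classical link} is a finite union of disjoint tame circles in the $3$-sphere, and a \emph{knot} is a link with one component.
The \emph{virtual links} of Kauffman \cite{Kau} form a larger class, given by diagrams with real and virtual crossings.
Every virtual link $L$ can be realized in a thickened closed oriented surface, and the least possible genus of the surface is the \emph{supporting genus} $sg(L)$.
It is zero if and only if $L$ is classical.
\emph{Classical link recognition} asks whether a given diagram represents a classical link, and \emph{classical knot recognition} is its restriction to knots.

For classical knots, the model problem is unknot recognition.
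Hass, Lagarias and Pippenger \cite{HLP} placed it in NP.
Lackenby \cite{Lac}, following an outline of Agol, placed it in co-NP, and further proofs appear in \cite{Lac26,BS}.
No polynomial time algorithm for it is known.

For virtual links, Kauffman and Manturov \cite{KM} proved that classical link recognition is decidable.
Ichihara, Nishimura and Tani \cite{INT} proved that classical \emph{knot} recognition is in NP, and solved it in time $2^{\cO(c^4)}$, where $c$ is the number of real crossings.
They left the case of links open, and they predicted the bound $2^{\cO(c)}$ from experiments.
To our knowledge these are the best previous results; in particular, membership in co-NP was not known even for knots.
We treat all links, every genus, and both answers.

\begin{thm}\label{thm:main}
The problem of deciding, given a diagram of a virtual link $L$ and an integer $g$, whether $sg(L)\le g$ is in $\mathrm{NP}\cap\text{co-NP}$.
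In particular, classical link recognition and classical knot recognition are in $\mathrm{NP}\cap\text{co-NP}$.
\end{thm}

Hence none of these problems is NP-hard unless $\mathrm{NP}=\text{co-NP}$.

By Kuperberg's theorem \cite{Kup}, a realization whose genus is not minimal has an essential vertical annulus in its exterior.
The key to the proof of Theorem \ref{thm:main} is that such an annulus can always be found among the vertex normal surfaces (Theorem \ref{thm:vertex}).
This answers a question in \cite[Section 8]{INT}.
Our argument builds on the exchange arguments of Jaco and Oertel \cite{JO}, Jaco and Tollefson \cite{JT}, and Tollefson and Wang \cite{TW}.
Once the annulus is found, we do not cut or crush the triangulation along it.
Instead we apply the parity projection of Manturov \cite{Man} and of Boden and Rushworth \cite{BR}, which those authors used to prove that a diagram of minimal genus can be obtained by making some crossings virtual.
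Finally, we show that the absence of essential vertical annuli is detected by the Thurston norms of polynomially many $3$-manifolds, and we certify these norms by a theorem of Lackenby \cite{Lac}.

The same method proves the time bound predicted in \cite{INT}, for the more general problem.

\begin{thm}\label{thm:time}
Given a diagram of a virtual link $L$ with $c$ real crossings, one can compute $sg(L)$, and a diagram of $L$ of that genus, in time $2^{\cO(c)}$ and polynomial space.
\end{thm}

We do not obtain a polynomial time algorithm.
The next theorem shows that one would solve unknot recognition in polynomial time, and that for knots the Thurston norm is the only obstacle.

\begin{thm}\label{thm:red}
\begin{enumerate}
\item Unknot recognition reduces in polynomial time to classical knot recognition, even for diagrams of supporting genus at most one.
\item The supporting genus of a virtual knot can be computed in polynomial time with an oracle for the Thurston norm of a homology class in a triangulated $3$-manifold.
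\end{enumerate}
\end{thm}

Section 2 recalls virtual links and describes how an annulus simplifies a diagram.
Section 3 constructs the triangulations that we use.
In Section 4 we find vertical annuli as vertex surfaces, and in Section 5 we certify their absence.
Theorems \ref{thm:main}, \ref{thm:time} and \ref{thm:red} are proved in Sections 6, 7 and 8, respectively.
Section 9 lists the problems that remain.

\section{Virtual links}

\subsection{Diagrams and the supporting genus}

A diagram $D$ is given by its oriented Gauss code, as in \cite[Section 2.1]{INT}.
Diagrams with the same code represent the same virtual link, and we identify them.
Making a real crossing virtual deletes it from the code.
The real crossings and the arcs between them form a $4$-valent graph.
We call the subdiagrams given by its connected components the \emph{parts} of $D$, and we say that $D$ is \emph{connected} if it has one part.
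A component without real crossings is a part by itself, drawn on a sphere.
Such parts play no role, so we measure complexity by the number $c$ of real crossings.

Thickening the graph to an oriented surface and capping its boundary with disks gives the \emph{supporting surface} $\Sigma$ of $D$.
It has one component for each part, and the sum of their genera is denoted by $sg(D)$.
The diagram defines a link in $\Sigma\times I$, whose exterior is the \emph{canonical exterior} of $D$.
The number $sg(L)$ is the minimum of $sg(D)$ over all diagrams of $L$.

\begin{prob}[Supporting genus]\label{prob:genus}
\mbox{}
\begin{description}
\item[Input] An oriented Gauss code of a diagram of a virtual link $L$, and an integer $g\ge0$.
\item[Output] ``yes'' if $sg(L)\le g$, and ``no'' otherwise.
\end{description}
\end{prob}

Classical link recognition is the case $g=0$.

Conversely, a link in any thickened closed oriented surface has a diagram on that surface, and the code of this diagram defines a virtual link.
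In this way virtual links correspond to links in thickened surfaces up to isotopy, orientation preserving homeomorphisms of the surface, and destabilization \cite{KK,CKS}.
A \emph{destabilization} cuts along an annulus $\gamma\times I$ that misses the link, caps off with two copies of $D^2\times I$, and discards any component that misses the link.
A representative is \emph{irreducible} if, after any isotopy, every such annulus cuts off a ball that misses the link.

\begin{thm}[Kuperberg \cite{Kup}]\label{thm:kup}
Every virtual link has a unique irreducible representative, and every representative is carried to it by finitely many isotopies and destabilizations.
\end{thm}

\subsection{Vertical annuli}

Unless stated otherwise, $\Sigma$ is from now on connected and of positive genus, and $L$ is a link in $Y=\Sigma\times I$.
We write $\Sigma_i=\Sigma\times\{i\}$ for $i=0,1$, and $M$ for the exterior of $L$ in $Y$.

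\begin{defi}
A properly embedded annulus $A\subset M$ is \emph{vertical} if it has one boundary circle $\partial_0A$ in $\Sigma_0$ and the other in $\Sigma_1$.
We call $\partial_0A$ its \emph{lower boundary}.
A vertical annulus is \emph{essential} if $\partial_0A$ is not null-homotopic in $\Sigma_0$, and \emph{non-separating} if $\partial_0A$ does not separate $\Sigma_0$.
\end{defi}

\begin{thm}[Waldhausen {\cite[Lemma 3.4]{Wal}}]\label{thm:wal}
A disjoint union of essential vertical annuli with lower boundary $\gamma$ is carried to $\gamma\times I$ by an ambient isotopy of $Y$.
\end{thm}

\begin{lem}\label{lem:empty}
If $M$ contains no non-separating vertical annulus, then every essential vertical annulus has components of $L$ on both sides.
\end{lem}
\begin{proof}
By Theorem \ref{thm:wal}, each side is a product $S\times I$ with $S$ of positive genus.
If it misses $L$, then it contains a non-separating vertical annulus.
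\end{proof}

\begin{lem}\label{lem:minimal}
Let $D$ be a diagram of a virtual link $L$.
If no part of $D$ of positive genus has an essential vertical annulus in its canonical exterior, then $sg(D)=sg(L)$.
\end{lem}
\begin{proof}
Destabilization does not increase the genus, so the irreducible representative has genus $sg(L)$ by Theorem \ref{thm:kup}.
Destabilize the realization of $D$ until it is irreducible.
A destabilization along a null-homotopic curve moves a sublink $L'$, contained in a ball that misses the rest of the link, to a new thickened sphere.
It creates no essential vertical annulus: if such an annulus misses the rest of the link, then we can shrink the ball until the annulus also misses $L'$.
In particular, it does not empty a component of positive genus.
By induction, all the destabilizations are along null-homotopic curves, and none of them changes the genus.
\end{proof}

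\subsection{Simplifying a diagram along annuli}

Let $D$ be a connected diagram whose supporting surface $\Sigma$ has positive genus, and let $M$ be its canonical exterior.
At each real crossing, the vertical segment from the underpass to the overpass is called a \emph{crossing arc}.

\begin{ope}\label{ope:parity}
Let $A\subset M$ be a vertical annulus, or a disjoint union of essential vertical annuli, transverse to the crossing arcs.
Call a real crossing \emph{odd} if its crossing arc meets $A$ in an odd number of points.
Make all odd crossings virtual, and denote the resulting diagram by $D_A$.
\end{ope}

This is the parity projection of \cite{Man,BR}, expressed in terms of $A$.
The next two lemmas are versions of steps in the proof of the subdiagram theorem in \cite[Section 3.1]{BR}.

\begin{lem}\label{lem:parity}
The diagrams $D$ and $D_A$ represent the same virtual link.
\end{lem}
\begin{proof}
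Suppose first that the components of $A$ are essential.
Glue two copies of $Y$ cut along $A$ crosswise.
This gives a double cover $\widetilde\Sigma\times I\to\Sigma\times I$, possibly disconnected.
Let $L^0$ be the copy of $L$ in the first sheet.
The lift of a crossing arc that starts on $L^0$ ends on $L^0$ if and only if the crossing is not odd.
Hence the diagram of $L^0$ on $\widetilde\Sigma$ has the code of $D_A$.

Let $h_s$ be an ambient isotopy of $Y$ with $h_1(A)=\gamma\times I$, and lift it to $\tilde h_s$.
The image of the first sheet under $\tilde h_1$ is $U\times I$, where $U\subset\widetilde\Sigma$ projects homeomorphically onto $\Sigma-\gamma$.
Thus $\tilde h_1(L^0)$ and $h_1(L)$ have diagrams with the same code.
These links are isotopic to $L^0$ and $L$, respectively, which proves the assertion.

Suppose next that $A$ is a single annulus which is not essential.
Since $Y$ is irreducible, $A$ cuts off a ball $B$.
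Put $L'=L\cap B$ and $L''=L-L'$.
The odd crossings are those between $L'$ and $L''$, so $D_A$ is the disjoint union of the codes of these two links.
On the other hand, we can shrink $L'$ inside $B$ and move it, keeping $L''$ fixed, until the two projections are disjoint.
So $D$ and $D_A$ both represent the split union of $L'$ and $L''$.
\end{proof}

\begin{lem}\label{lem:odd}
Suppose that $[\partial_0A]\ne0$ in $H_1(\Sigma;\Z/2)$, or that $A$ is a separating annulus with components of $L$ on both sides.
Then $D$ has an odd crossing.
\end{lem}
\begin{proof}
Let $\Gamma$ be the union of $L$ and the crossing arcs.
It is connected, and it carries $H_1(Y;\Z/2)$ because the regions of $D$ in $\Sigma$ are disks.
If there is no odd crossing, then every path in $\Gamma$ with endpoints on $L$ meets $A$ an even number of times.
This contradicts either hypothesis.
\end{proof}

\section{Triangulations of the canonical exteriors}

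Let $X=(\Sigma\times S^1)-\operatorname{int}N(L)$ be obtained from $M$ by gluing $\Sigma_1$ to $\Sigma_0$ by the identity, and let $p\colon X\to\Sigma$ be the projection.
We use a variant of the construction in \cite[Section 3]{INT}.

\begin{lem}\label{lem:tri}
From a connected diagram with $c\ge1$ real crossings, one can construct in polynomial time:
\begin{enumerate}
\item a triangulation $\cT$ of $M$ with $\cO(c)$ tetrahedra, in which each crossing arc meets $M$ in an edge path;
\item a triangulation of $X$, a basis $e_1,\dots,e_d$ of $H^1(\Sigma;\Z)$, and simplicial cocycles on $X$ representing $p^*e_1,\dots,p^*e_d$.
\end{enumerate}
\end{lem}
\begin{proof}
Place a square at each real crossing, and glue the sides of the squares according to the code.
Subdividing gives a triangulation of $\Sigma$ with $\cO(c)$ triangles, in which the diagram lies in the $1$-skeleton and the crossings are vertices with disjoint stars.
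Give $\Sigma\times[0,5]$ the product cell structure with five layers.
Put $L$ in the $1$-skeleton at height $2$, except that each overpass climbs to height $3$ at the vertices next to its crossing.
The crossing arcs are then vertical edges.
Subdivide barycentrically three times, and remove the open simplicial neighborhood of $L$.
This gives $\cT$.

The triangulations of $\Sigma_0$ and $\Sigma_1$ agree, so we also obtain a triangulation of $X$.
A basis of $H^1(\Sigma;\Z)$ is found by linear algebra.
The projection is cellular on the product cell structure, so its cocycles can be pulled back and then transferred to the subdivision.
\end{proof}

\section{Normal surface theory}

In this section $M$ is the exterior of an arbitrary link in $Y$, and $\cT$ is a triangulation of $M$ with $t$ tetrahedra.
We do not assume that $M$ is irreducible.

\subsection{Normal surfaces and their sums}

We recall the standard facts that we need; see \cite{JO,JT,Mat}.
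Surfaces are taken in general position with respect to $\cT$.
The \emph{weight} $w(F)$ of a surface $F$ is its number of intersections with the edges.
A \emph{return} is an arc in which $F$ meets a face and whose endpoints lie on the same edge.

A \emph{normal surface} meets each tetrahedron in normal triangles and quadrilaterals.
It is determined up to normal isotopy by the vector in $\Z^{7t}$ that counts the disks of each type.
These vectors are the integer points of the cone $\mathcal C$ of non-negative solutions of the matching equations that use at most one quadrilateral type in each tetrahedron.
We call a normal surface a \emph{vertex surface} if its vector is the primitive integer vector on an extreme ray of $\mathcal C$.
A vertex surface is connected.

\begin{thm}[Hass, Lagarias and Pippenger {\cite[Lemma 6.1]{HLP}}]\label{thm:HLP}
Each coordinate of a vertex surface is at most $2^{7t-1}$.
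\end{thm}

The normalization procedure turns a properly embedded surface into a normal surface by isotopies, compressions, $\partial$-compressions, and deletions of spheres and disks.
It does not increase the weight, and it decreases the weight if the surface has a return.

\begin{lem}\label{lem:normalize}
For every essential vertical annulus $A$ there is a normal vertical annulus $A'$ with homotopic lower boundary and $w(A')\le w(A)$.
If $A$ has a return, then we may take $w(A')<w(A)$.
\end{lem}
\begin{proof}
The core of $A$ is not null-homotopic, so a compression takes place along a circle that bounds a disk in $A$.
A $\partial$-compression takes place along an arc with both endpoints on the same $\Sigma_i$, and such an arc cuts off a disk from $A$.
Thus each move leaves a vertical annulus with homotopic boundary, together with a sphere or a disk, which we delete.
\end{proof}

Let $G$ and $H$ be two-sided normal surfaces whose quadrilateral types agree.
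After a normal isotopy they are transverse, they meet the faces in straight arcs, and each curve of $G\cap H$ meets a face and misses the edges.
Along each curve there are two ways to cut and paste, the \emph{regular} and the \emph{irregular switch}.
Every choice of switches gives an embedded surface of weight $w(G)+w(H)$.
If all switches are regular, the result is the normal surface $G+H$ whose vector is the sum of the two vectors.

If some switch is irregular, then the result has a return.
Indeed, let it be made at a point $q$ of a face.
The two arcs through $q$ have endpoints on a common edge $e$, and no third arc separates $q$ from $e$, since it would cross both an arc of $G$ and an arc of $H$.
The broken line that joins the two ends of $e$ through $q$ passes through the gap opened by the switch.
It therefore crosses the switched arcs two fewer times than they meet $e$, so one of them has both endpoints on $e$.

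\subsection{Regluing annuli}

Let $F$ be a disjoint union of annuli, and let $f\colon F\to M$ be a map.
Suppose that $f$ sends one boundary circle of each annulus into $\Sigma_0$ and the other into $\Sigma_1$, and that these circles are not null-homotopic in $Y$.
Orient the lower boundary $\partial_0F$.
A system of \emph{seams} is a finite family of disjoint properly embedded arcs and circles in $F$, divided into pairs $(a,a')$, with homeomorphisms $h\colon a\to a'$ such that $f\circ h=f|_a$.

Each seam has one of the following types, and we give it a \emph{positive side}.
\begin{itemize}
\item A \emph{trivial} seam is a circle that bounds a disk, or an arc that cuts off a disk. The positive side is that of the disk.
\item A \emph{core} is a circle parallel to the boundary. The positive side faces the upper boundary.
\item A \emph{spanning arc} joins the two boundary circles. The positive side is the one to which the orientation of $\partial_0F$ points.
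\end{itemize}
Paired seams have the same type.
Indeed, a circle is trivial exactly when its image is null-homotopic in $Y$, and an arc is trivial exactly when both of its endpoints map to the same $\Sigma_i$.

To \emph{reglue} along $(a,a')$ is to cut along both seams and attach the two sides of $a$ to the two sides of $a'$ by $h$.
The new surface still maps to $M$.
There are two ways to reglue.
Exactly one of them attaches positive sides to negative sides, and we call it \emph{coherent}.

\begin{lem}\label{lem:reglue}
Choose some of the pairs of seams, and reglue coherently along them.
Then the resulting surface has a union of components $F^*$ with the following properties.
\begin{enumerate}
\item Each component of $F^*$ is an annulus running from $\Sigma_0$ to $\Sigma_1$.
\item Up to homotopy in $\Sigma_0$, the lower boundary of $F^*$ is the family of oriented curves obtained from $\partial_0F$ by regluing along the chosen spanning arcs alone.
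\end{enumerate}
\end{lem}
\begin{proof}
We deal with the three types in turn.

Cut $F$ along the chosen trivial seams.
The disks on their positive sides are nested or disjoint.
Call a piece \emph{inner} if it lies in one of these disks, and \emph{outer} otherwise.
Each annulus of $F$ has one outer piece, which contains its cores and spanning arcs.
An inner piece lies on the positive side of exactly one seam, its \emph{rim}.
We refer to the negative side of a seam as a \emph{hole}.
Coherent regluing attaches each inner piece along its rim to exactly one hole, and it fills every hole.
Call the piece containing that hole the \emph{parent} of the inner piece.

Each inner piece has one parent and the outer pieces have none, so the descendants of an outer piece form a finite tree.
By induction from the leaves of this tree, each hole of the outer piece is filled by a disk.
So the outer piece is completed to an annulus again.
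If a hole is an arc $a$, then the old and the new disk each give a homotopy in $Y$, relative to the endpoints, from $f(a)$ to an arc in $\Sigma_i$.
Hence the two boundary arcs are homotopic in $\Sigma_i$ relative to their endpoints.
We keep these completed annuli and discard the other components.

Next cut along the chosen cores.
After coherent regluing, each piece that does not contain an upper boundary circle has exactly one piece attached above it.
Each piece that does not contain a lower boundary circle has exactly one piece attached below it.
Starting from a lower boundary circle and moving up, we never repeat a piece, and so we reach an upper boundary circle.
This gives annuli with the same lower boundary as before.
Again we discard the other components.

Finally, an annulus that contains a spanning arc contains no core.
The chosen spanning arcs cut such annuli into rectangles, each with one side on $\Sigma_0$ and the opposite side on $\Sigma_1$.
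The maps $h$ preserve lower endpoints.
So coherent regluing arranges the rectangles into annuli whose lower boundary is as stated.
\end{proof}

\subsection{Vertical annuli as vertex surfaces}

\begin{thm}\label{thm:vertex}
If $M$ contains an essential vertical annulus, then some vertex surface is an essential vertical annulus.
If $M$ contains a non-separating vertical annulus, then this vertex surface can be chosen to be non-separating.
\end{thm}
\begin{proof}
Let $\cA$ be the set of non-separating vertical annuli if there are any, and the set of essential vertical annuli otherwise.
Choose $A\in\cA$ of least weight.
By Lemma \ref{lem:normalize}, we may assume that $A$ is normal, and no member of $\cA$ of weight $w(A)$ has a return.
Orient $\alpha=\partial_0A$, and let $\bx$ be the vector of $A$.

The vectors in $\mathcal C$ whose support lies in that of $\bx$ form a face of $\mathcal C$.
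Let $\by$ be the primitive integer vector on an extreme ray of this face, and let $G_0$ be the corresponding vertex surface.
Choose an integer $m$ with $m\bx-\by\ge\mathbf 0$.
Let $G$ and $H$ be the normal surfaces with vectors $2\by$ and $2(m\bx-\by)$.
They are frontiers of regular neighborhoods, and so are two-sided.
Their sum $F=G+H$ consists of $n=2m$ parallel copies of $A$, whose lower boundaries we orient parallel to $\alpha$.

Each curve of $G\cap H$ leaves two curves on $F$, one on each of the two sheets produced by the regular switch.
These form a system of seams for the natural map $f\colon F\to G\cup H$, which is a small perturbation of the inclusion.
Of the two ways to reglue along a pair, one restores the crossing of $G$ and $H$, and the other gives the irregular switch.

For a pair of spanning arcs, the two lower endpoints are joined by a short arc $e\subset\Sigma_0$ whose interior misses $\partial_0F$.
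The irregular switch changes $\partial_0F$ by band surgery along $e$.
So it is coherent if and only if $e$ lies on the same side of $\partial_0F$, left or right, at both of its ends.

\begin{claim}
For every pair of seams, the coherent regluing is the one that restores the crossing.
\end{claim}
\noindent\emph{Proof of Claim A.}
Suppose that the irregular switch is coherent for some pair.
Make it, and keep all other switches regular.
We obtain an embedded surface $F'$ of weight $nw(A)$ that has a return.
Let $F^*\subset F'$ be given by Lemma \ref{lem:reglue}.

We show that at least $n$ components of $F^*$ belong to $\cA$.
This is immediate if the seams are trivial or are cores.
Suppose that they are spanning arcs.
Each region of $\Sigma_0-\partial_0F$ lies on the left of at most one of the $n$ parallel curves, and on the right of at most one.
Hence both ends of $e$ lie on the same curve.
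The surgery replaces this curve by two curves whose product is freely homotopic to $\alpha$.
At least one of the two is essential, and at least one is non-separating if $\alpha$ is.
The other $n-1$ curves are unchanged.

Each of these $n$ annuli has weight at least $w(A)$.
So each has weight exactly $w(A)$, and the rest of $F'$ misses the edges.
The return therefore lies on one of them, which is a contradiction.
\qed

\begin{claim}
Some component of $G$ belongs to $\cA$.
\end{claim}
\noindent\emph{Proof of Claim B.}
Reglue coherently along all pairs.
By Claim A, the result is the abstract disjoint union of $G$ and $H$.
Thus every component of the surface $F^*$ of Lemma \ref{lem:reglue} is a component of $G$ or of $H$, and is an embedded vertical annulus.
Suppose that the claim is false, so that all components of $F^*$ in $\cA$ lie in $H$.
It suffices to show that there are at least $n$ of them, since then
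\[
w(H)\ge nw(A)=w(G)+w(H),
\]
whereas $w(G)>0$.

Suppose that $\alpha$ is non-separating.
The lower boundary of $F^*$ has class $n[\alpha]$ in $H_1(\Sigma;\Z)$, and the components not in $\cA$ contribute zero.
So the lower boundaries of the components in $\cA$ form a family $\gamma$ of disjoint oriented curves with $[\gamma]=n[\alpha]$.
Every closed curve has intersection number divisible by $n$ with $\gamma$.
We can therefore label the regions of $\Sigma_0-\gamma$ by $\Z/n$ so that the label increases by one when we cross $\gamma$ from right to left.
Let $\gamma_j$ consist of the curves with label $j$ on their right.
The regions labelled $j$ give a homology between $\gamma_{j-1}$ and $\gamma_j$.
Hence $[\gamma_j]=[\alpha]\ne0$ for every $j$, and $\gamma$ has at least $n$ components.

Suppose that $\alpha$ is separating, so that $\cA$ is the set of all essential vertical annuli.
By Claim A, each arc $e$ runs from the left side of $\partial_0F$ to its right side.
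Since $\alpha$ separates, $e$ lies in the annulus between two consecutive curves of $\partial_0F$.
All the regluing of $\partial_0F$ thus takes place in an annular neighborhood of $\alpha$.
So the lower boundary curves of $F^*$ are homotopic to powers $\alpha^{k_1},\dots,\alpha^{k_r}$ with $k_1+\dots+k_r=n$.
Each of them is simple, so $|k_i|\le1$.
At least $n$ of them are therefore essential.
\qed

\medskip
If $G_0$ were one-sided, then $G$ would be its connected double cover.
By Claim B, $G_0$ would be a M\"obius band meeting both $\Sigma_0$ and $\Sigma_1$, which is impossible since it has one boundary circle.
Hence $G$ consists of two parallel copies of $G_0$, and $G_0\in\cA$.
\end{proof}

\begin{cor}\label{cor:progress}
Let $D$ be a connected diagram with $sg(D)>0$.
If its canonical exterior contains an essential vertical annulus, then there is a vertical vertex annulus $A$ such that $D_A$ has fewer real crossings than $D$.
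\end{cor}
\begin{proof}
By Theorem \ref{thm:vertex} and Lemma \ref{lem:empty}, some vertical vertex annulus is non-separating or has components of $L$ on both sides.
Apply Lemma \ref{lem:odd}.
\end{proof}

\begin{lem}\label{lem:check}
Let $\cT$ be the triangulation of Lemma \ref{lem:tri}.
Given $\bx\in\Z^{7t}$, one can decide in polynomial time whether it represents a vertical vertex annulus $A$, and if so compute $D_A$.
\end{lem}
\begin{proof}
We check that $\bx\in\mathcal C$, that the quadrilateral condition holds, and that the coordinates have greatest common divisor one.
We also check that the solutions of the matching equations supported in the support of $\bx$ form a line.
These conditions say that $\bx$ represents a vertex surface $A$, which is then connected.
It is a vertical annulus if and only if $\chi(A)=0$ and $A$ meets both $\Sigma_0$ and $\Sigma_1$.
The Euler characteristic and the number of intersections with each edge are explicit linear functions of $\bx$.
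The latter also determine the odd crossings.
\end{proof}

\subsection{Annuli in double covers}

The following case of the annulus theorem is needed in Section 5.

\begin{lem}\label{lem:descend}
Let $\widetilde M\to M$ be the cover induced by a connected double cover of $\Sigma$.
If $\widetilde M$ contains an essential vertical annulus, then so does $M$.
\end{lem}
\begin{proof}
Make the annulus transverse to its image under the deck transformation, and project it to $M$.
We obtain an immersed annulus from $\Sigma_0$ to $\Sigma_1$ with transverse double curves, no triple points, and a boundary that is not null-homotopic in $Y$.
Among all immersed annuli with these properties, choose one with the fewest double curves.

Suppose that it has a double curve.
If this is a circle, then the two sheets form a bundle of crosses over it.
Since $M$ is orientable, the monodromy is a rotation through a multiple of a quarter turn.
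It is trivial, because otherwise the annulus would contain a M\"obius band.
Thus the preimage of the double curve, whether it is a circle or an arc, is a pair of seams.

Reglue coherently along this pair and round the corners, which removes the double curve.
By Lemma \ref{lem:reglue}, we obtain either an annulus with homotopic lower boundary, or two annuli whose lower boundaries have the old one as their product.
One of these has all the required properties and fewer double curves, which is a contradiction.
So the annulus is embedded.
\end{proof}

\section{The Thurston norm and vertical annuli}

\subsection{A seminorm associated with a diagram}

For a compact oriented surface $F$, let $\chi_-(F)$ be the sum of $\max\{-\chi(F_i),0\}$ over its components $F_i$.
If $X$ is a compact oriented $3$-manifold, the \emph{Thurston norm} of a class in $H_2(X,\partial X;\Z)$ is the least value of $\chi_-$ on a properly embedded oriented surface representing it.

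\begin{thm}[Thurston \cite{Thu}; see also \cite{dlS}]\label{thm:thurston}
The Thurston norm extends to a seminorm on $H_2(X,\partial X;\mathbb R)$.
A seminorm on $\mathbb R^d$ that takes integer values on $\Z^d$ is the maximum of finitely many linear forms with integer coefficients.
\end{thm}

\begin{thm}[Lackenby {\cite[Theorem 1.5]{Lac}}]\label{thm:lac}
The following problem is in NP.
The input is a triangulated compact orientable $3$-manifold, an integral simplicial $1$-cocycle $\phi$, and an integer $k$, with all integers in binary.
The question is whether the Thurston norm of the dual of $[\phi]$ equals $k$.
\end{thm}

The norm has polynomially many digits, since the surface dual to $\phi$ can be built from at most a constant times $\max|\phi|$ disks in each tetrahedron.

Let $D$ be a connected diagram with $sg(D)>0$, and let $X$ and $p$ be as in Section 3.
For $u\in H^1(\Sigma;\Z)$, let $\|u\|_D$ be the Thurston norm in $X$ of the dual of $p^*u$.
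We say that $D$ is \emph{nondegenerate} if $\|u\|_D>0$ for all $u\ne0$.

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item If $\|u\|_D=0$, then $M$ contains a disjoint union of oriented essential vertical annuli whose lower boundary is dual to $u$.
\item $D$ is nondegenerate if and only if $M$ contains no non-separating vertical annulus.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Represent the dual of $p^*u$ by a surface $F\subset X$ whose components are spheres, disks, annuli and tori.
This property is preserved by all the modifications below.
Cap off the circles of $\partial F$ that bound disks in $\partial X$, innermost first.
Then join adjacent, oppositely oriented circles of $\partial F$ by annuli in $\partial X$, pushing these into the interior.
The class of $F$ is unchanged, and the remaining circles on each boundary torus are essential and coherently oriented.
They are meridians of $L$, because $p^*u$ vanishes on meridians.

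Let $\Sigma_*\subset X$ be the common image of $\Sigma_0$ and $\Sigma_1$, and make $F$ transverse to it.
Then $F\cap\Sigma_*$ is dual to $u$.
Compress $F$ along innermost disks in $\Sigma_*$ until all circles of $F\cap\Sigma_*$ are essential in $\Sigma_*$.
This does not change the homology class of $F\cap\Sigma_*$.
These circles are not null-homotopic in $\Sigma\times S^1$, whereas every loop on a sphere, a disk, or an annulus with meridional boundary is.
So they lie on tori of $F$, and they cut these tori into annuli in $M$.
An annulus with both boundary circles in $\Sigma_0$ contributes zero to $H_1(\Sigma_0;\Z)$, and one with both in $\Sigma_1$ misses $\Sigma_0$.
The remaining annuli are the required ones.

(2) If $u\ne0$ in (1), then one of the annuli is non-separating.
Conversely, suppose that there is a non-separating vertical annulus with lower boundary $\alpha$.
By Theorem \ref{thm:wal}, we can isotope $L$ off $\alpha\times I$, which does not change $\|\cdot\|_D$.
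If $u\ne0$ is dual to $\alpha$, then the torus $\alpha\times S^1$ is dual to $p^*u$.
So $\|u\|_D=0$.
\end{proof}

\subsection{Testing nondegeneracy}

Lackenby and Yazdi \cite{LY} certify the whole unit ball of the Thurston norm when the first Betti number is bounded.
Here it is unbounded, but we only need to know whether the seminorm has a kernel.
For this a standard lexicographic perturbation suffices.

\begin{lem}\label{lem:kernel}
With an oracle for the Thurston norm, one can in polynomial time either find a primitive class $u$ with $\|u\|_D=0$ or conclude that $D$ is nondegenerate.
\end{lem}
\begin{proof}
Identify $H^1(\Sigma;\Z)$ with $\Z^d$ by the basis of Lemma \ref{lem:tri}.
By Theorem \ref{thm:thurston}, there is a finite set $V=-V\subset\Z^d$ such that $\|u\|_D=\max_{v\in V}v\cdot u$.
Compute $B=\max\{1,\|e_1\|_D,\dots,\|e_d\|_D\}$, and put $R=2B+1$.
Then $|v_i|\le B$ for every $v\in V$ and every $i$.

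Given $u\in\Z^d$, put $z=R^du+\sum_{i=1}^dR^{d-i}e_i$.
For $v\in V$ we have
\[
v\cdot z=R^d(v\cdot u)+\sum_{i=1}^dR^{d-i}v_i,
\qquad
\Bigl|\sum_{i=1}^dR^{d-i}v_i\Bigr|\le\frac{R^d-1}{2}.
\]
So a vector $v\in V$ that maximizes $v\cdot z$ also maximizes $v\cdot u$.
Its coordinates are the last $d$ digits of $\|z\|_D$, written in base $R$ with digits between $-B$ and $B$.
Thus one query yields a vector $v\in V$ with $v\cdot u=\|u\|_D$.

We maintain a list of linearly independent vectors of $V$, which is initially empty.
If it has $d$ members, then $D$ is nondegenerate, because $\|u\|_D\ge|v\cdot u|$ for all $v\in V$.
Otherwise compute a primitive $u\in\Z^d$ orthogonal to the list, and find $v$ as above.
If $v\cdot u=0$, output $u$.
If not, then $v$ is independent of the list, and we add it.
There are at most $d$ rounds.
The vectors in the list have entries bounded by $B$, so all integers that occur have polynomial length.
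\end{proof}

\subsection{Certifying the absence of vertical annuli}

For links, nondegeneracy is not enough, since a destabilization along a separating annulus can make further destabilizations possible.
We detect separating annuli in double covers.
Choose a basis $\psi_1,\dots,\psi_d$ of $H^1(\Sigma;\Z/2)$, and put
\[
\Psi=\{\psi_i\mid 1\le i\le d\}\cup\{\psi_i+\psi_j\mid 1\le i<j\le d\}.
\]
For $\psi\in\Psi$, let $D^\psi$ be the preimage of $D$ in the double cover of $\Sigma$ defined by $\psi$.
It is a connected diagram with $2c$ real crossings, and this cover is its supporting surface.

\begin{lem}\label{lem:covers}
The canonical exterior $M$ of $D$ contains no essential vertical annulus if and only if $D$ and all $D^\psi$ with $\psi\in\Psi$ are nondegenerate.
\end{lem}
\begin{proof}
If one of these diagrams is degenerate, then $M$ contains an essential vertical annulus by Lemmas \ref{lem:norm} and \ref{lem:descend}.

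Conversely, let $A\subset M$ be an essential vertical annulus.
If it is non-separating, then $D$ is degenerate.
Otherwise $\partial_0A$ divides $\Sigma$ into two surfaces $S_1$ and $S_2$ of positive genus.
Some $\psi_i$ is nonzero on $S_1$, and some $\psi_j$ is nonzero on $S_2$.
Hence one of $\psi_i$, $\psi_j$ and $\psi_i+\psi_j$, say $\psi$, is nonzero on both.
In the cover defined by $\psi$, the preimages of $S_1$ and $S_2$ are connected, and they meet along the two lifts of $\partial_0A$.
So each lift of $A$ is non-separating, and $D^\psi$ is degenerate.
\end{proof}

\begin{cor}\label{cor:certificate}
The problem of deciding whether a connected diagram of positive genus has no essential vertical annulus in its canonical exterior is in NP.
\end{cor}
\begin{proof}
Run the algorithm of Lemma \ref{lem:kernel} on the $\cO(c^2)$ diagrams of Lemma \ref{lem:covers}.
The witness lists the answers to all queries, each with the certificate of Theorem \ref{thm:lac}.
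The verifier checks these certificates, and accepts if every diagram is found to be nondegenerate.
\end{proof}

\section{The proof that the supporting genus problem is in NP and co-NP}

One witness serves for both answers.

\begin{thm}\label{thm:witness}
There is a deterministic polynomial time Turing machine with the following properties.
Let $D$ be a diagram of a virtual link $L$.
\begin{enumerate}
\item For every string $\omega$, on input $(D,\omega)$ the machine either rejects or outputs a diagram $D^*$ of $L$ with $sg(D^*)=sg(L)$.
\item There is a string $\omega$ of polynomial length such that $(D,\omega)$ is not rejected.
\end{enumerate}
\end{thm}
\begin{proof}
The machine performs the following steps, and rejects whenever a check fails.
\begin{enumerate}
\item Read $\omega$ as a sequence $(i_1,\bx_1),\dots,(i_m,\bx_m)$ with $m\le c$, followed by a list of certificates. Put $D_0=D$.
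\item For $k=1,\dots,m$, check that the $i_k$-th part of $D_{k-1}$ has positive genus, and triangulate its canonical exterior by Lemma \ref{lem:tri}.
Check that $\bx_k$ represents a vertical vertex annulus.
Apply Operation \ref{ope:parity} to this part, and call the new diagram $D_k$.
\item For each part of $D_m$ of positive genus, check the certificate of Corollary \ref{cor:certificate}.
\item Output $D^*=D_m$.
\end{enumerate}
Every $D_k$ has at most $c$ real crossings.
So the machine runs in polynomial time by Lemmas \ref{lem:tri} and \ref{lem:check} and Corollary \ref{cor:certificate}.
If it does not reject, then $D^*$ represents $L$ by Lemma \ref{lem:parity}, and $sg(D^*)=sg(L)$ by Lemma \ref{lem:minimal}.
This proves (1).

For (2), suppose that some part of $D_{k-1}$ of positive genus has an essential vertical annulus in its canonical exterior.
Let $\bx_k$ be the vector of the annulus given by Corollary \ref{cor:progress}.
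It has $\cO(c^2)$ bits by Theorem \ref{thm:HLP}, and $D_k$ has fewer real crossings than $D_{k-1}$.
After at most $c$ steps there is no such part, and then the certificates for step 3 exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run the machine of Theorem \ref{thm:witness}, and compute $sg(D^*)$ from the Euler characteristic of its supporting surface.
Accepting when $sg(D^*)\le g$ shows that Problem \ref{prob:genus} is in NP.
Accepting when $sg(D^*)>g$ shows that it is in co-NP.
\end{proof}

\begin{cor}
Deciding whether a virtual knot diagram represents the trivial knot is in $\mathrm{NP}\cap\text{co-NP}$.
\end{cor}
\begin{proof}
If $sg(D^*)>0$, then the knot is non-trivial.
Otherwise $D^*$ is a classical diagram, and by Theorem \ref{thm:kup} it is trivial as a virtual knot if and only if it is trivial as a classical knot.
Both answers to the latter question have polynomial certificates \cite{HLP,Lac}.
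\end{proof}

\section{Algorithm for the supporting genus}

The deterministic algorithm does not use the Thurston norm.

\begin{alg}\label{alg:genus}
Let $D$ be a virtual link diagram.
\begin{enumerate}
\item For each part $D'$ of $D$ of positive genus, construct the triangulation of Lemma \ref{lem:tri}. Let $t$ be its number of tetrahedra.
For each subset $S\subset\{1,\dots,7t\}$, do the following.
\begin{enumerate}
\item Solve the matching equations with all coordinates outside $S$ set to zero.
\item If the solutions form a line spanned by a non-negative vector, let $\bx$ be the primitive such integer vector.
\item If $\bx$ is defined and represents a vertical vertex annulus $A$ for which $D'$ has an odd crossing, replace $D'$ by $D'_A$ and restart step 1.
\end{enumerate}
\item Output $D$ and $sg(D)$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Theorem \ref{thm:time}]
By Lemma \ref{lem:parity}, the diagram always represents $L$.
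Every vertex surface is found in step 1 when $S$ is its support.
So when step 2 is reached, Corollary \ref{cor:progress} shows that no part of positive genus has an essential vertical annulus in its canonical exterior.
The output is then correct by Lemma \ref{lem:minimal}.

Each restart decreases the number of real crossings, so step 1 is started at most $c+1$ times.
Each time there are at most $c$ parts to examine, and $t=\cO(c)$ for each of them.
A subset $S$ is handled in polynomial time by Gaussian elimination and Lemma \ref{lem:check}, and the subsets are examined one at a time.
Hence Algorithm \ref{alg:genus} takes time $2^{\cO(c)}$ and polynomial space.
\end{proof}

\section{Comparison with unknot recognition and the Thurston norm}

\begin{thm}[Silver and Williams {\cite[Theorem 1.2]{SW}}]\label{thm:SW}
Let $Q$ be a knot in a thickened surface, and let $P$ be a knot in a solid torus $W$ that is not contained in a ball in $W$.
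If $K$ is the image of $P$ under an identification of $W$ with a regular neighborhood of $Q$, then $sg(K)=sg(Q)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:red}]
(1) Let $J$ be a classical knot given by a diagram with $c\ge1$ crossings, and let $O\cup P$ be its untwisted Bing double.
The component $O$ is unknotted, so its exterior $W$ is a solid torus containing $P$.
If $J$ is trivial, then $O\cup P$ is the trivial link, and $P$ lies in a ball in $W$.
If $J$ is non-trivial, then the exterior of $O\cup P$ is obtained by gluing the exterior of $J$ to that of the Borromean rings along a torus.
Both are irreducible with incompressible boundary, so their union is irreducible.
In this case $P$ does not lie in a ball in $W$.

Let $Q\subset T^2\times I$ be the virtual trefoil, which is not classical \cite{Kau}.
Identify $W$ with a regular neighborhood of $Q$, and let $K$ be the image of $P$.
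If $J$ is trivial, then $K$ lies in a ball and is classical.
Otherwise $sg(K)=sg(Q)=1$ by Theorem \ref{thm:SW}.

It remains to draw $K$.
Add kinks to the diagram of $J$ to make its writhe zero, take two parallel copies, and insert a fixed tangle for the Bing pattern in which $O$ is a small circle around two strands of $P$.
Removing $O$ and opening these two strands gives a tangle with $\cO(c)$ crossings whose closure in $W$ is $P$.
Insert this tangle into two parallel copies of a fixed diagram of $Q$.
This produces a diagram of $K$ on the torus in polynomial time.

(2) Let $D$ be a diagram of a virtual knot $K$.
If $sg(D)=0$, we are done.
Otherwise apply Lemma \ref{lem:kernel}.
Suppose that $D$ is nondegenerate.
Since $K$ has one component, Lemmas \ref{lem:norm} and \ref{lem:empty} show that there is no essential vertical annulus.
So $sg(D)=sg(K)$ by Lemma \ref{lem:minimal}.

Suppose that we obtain a primitive class $u$ with $\|u\|_D=0$, and let $A$ be the union of annuli in Lemma \ref{lem:norm}(1).
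A crossing arc and an arc of $K$ together form a loop, which meets $A$ only along the crossing arc.
Thus the crossing is odd if and only if $u$ is odd on this loop, and we can compute $D_A$ from $u$ without finding $A$.
Since $u$ is primitive, it is nonzero modulo $2$.
By Lemmas \ref{lem:parity} and \ref{lem:odd}, $D_A$ is a diagram of $K$ with fewer real crossings.
We replace $D$ by $D_A$ and repeat, at most $c$ times.
\end{proof}

\section{Discussion}

We have shown that the supporting genus of any virtual link has a polynomial certificate and can be computed in time $2^{\cO(c)}$.
This settles the problem on links and the predicted time bound of \cite{INT}.
We have not tried to optimize the constant in the exponent.

Two problems remain.
The first is whether the supporting genus can be computed in polynomial time.
By Theorem \ref{thm:red}(1), a positive answer, even for classical knot recognition on the torus, would put unknot recognition in P.
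We do not know whether there is a reduction in the opposite direction.

The second is to extend Theorem \ref{thm:red}(2) to links.
The class $u$ does not determine the parity of a crossing between two different components.
For this reason our proofs of Theorems \ref{thm:main} and \ref{thm:time} use the annulus itself, as provided by Theorem \ref{thm:vertex}.

\end{document}
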